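\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GK}{GKdim}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Q}{\mathbb{Q}}
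\newcommand{\D}{\mathbb{D}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Kb}{\overline{K}}

\begin{document}

\title{The orbit method and the Dixmier-Moeglin equivalence for affinoid enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\cL$ be any Lie lattice in a finite dimensional Lie algebra $\g$ over a $p$-adic field $K$. For $\g$ nilpotent we classify the prime ideals of the affinoid envelope $\widehat{U(\cL)}_K$: the Dixmier map induces a homeomorphism onto its prime spectrum from the Poisson prime spectrum of the Tate algebra $K\langle\cL\rangle$. In particular, primitive ideals correspond to the connected components in which coadjoint orbits meet the unit ball. For every algebraic $\g$ we prove the Dixmier-Moeglin equivalence, without deforming or restricting the lattice. For non-algebraic $\g$ we show that even the deformed equivalence can fail.
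\end{abstract}

\tableofcontents

\section{Motivation}

\noindent In what follows $p$ is any prime, and $K$ is a finite extension of $\Q_p$ with ring of integers $\cO$, uniformiser $\pi$ and residue field $k$. We write $\g$ for a finite dimensional $K$-Lie algebra and $\cL$ for an $\cO$-Lie lattice in $\g$, and we set
\[U:=U(\g),\qquad A^\circ:=\varprojlim U(\cL)/\pi^nU(\cL),\qquad A:=\widehat{U(\cL)}_K=A^\circ[1/\pi].\]

\subsection{Classical Motivation -- The orbit method}

Let $P$ be a prime ideal of a Noetherian $K$-algebra $R$, and write $Q(R/P)$ for the Goldie quotient ring of $R/P$. One calls $P$:
\begin{itemize}
\item \emph{primitive} if it is the annihilator of a simple module;
\item \emph{locally closed} if it is not the intersection of the primes strictly containing it;
\item \emph{rational} if the centre of $Q(R/P)$ is algebraic over $K$;
\item \emph{weakly rational} if the centre of $R/P$ is algebraic over $K$.
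\end{itemize}
The \emph{Dixmier-Moeglin equivalence} asserts that the first three conditions agree. It holds for $U$ by work of Dixmier \cite{Dix77} and Moeglin \cite{Moeglin}, extended to all fields of characteristic zero by Irving and Small \cite{IS}.

For $\g$ nilpotent much more is true. Weakly rational ideals of $U$ are maximal \cite[4.7.4]{Dixmier}, and over $\Kb$ they are parametrised by coadjoint orbits \cite[6.2.4]{Dixmier}. Conze \cite{Conze75} proved that this parametrisation is a homeomorphism, and Mathieu \cite{Mathieu} did the same for solvable $\g$.

\subsection{Second motivation -- Affinoid envelopes}

The algebras $A$ arise as completions of Iwasawa algebras \cite{AW}, and information about their ideals has been applied to Iwasawa algebras in \cite{Jones2}. Stanciu \cite{Stanciu} described their primitive ideals for the standard lattices in split semisimple Lie algebras. Lewis \cite{Lewis} treated nilpotent Lie algebras with an abelian ideal of codimension one.

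The closest work to ours is that of Jones \cite{Jones}. Let $\g$ be nilpotent, and let
\[\D:=\mathrm{Hom}_{\cO}(\cL,\cO_{\Kb})\]
be the unit ball in $\g^*$. Its ring of analytic functions is the Tate algebra $K\langle\cL\rangle$, a Poisson algebra under the bracket extending that of $\g$. To each $\lambda\in\D$ Jones attaches an induced module $\widehat{D(\lambda)}$, whose annihilator $I(\lambda)\trianglelefteq A$ is called a \emph{Dixmier annihilator}. His Theorem A says that if $P$ is weakly rational, then $P\cap\widehat{U(\pi^n\cL)}_K$ is a Dixmier annihilator for large $n$. His Theorem B says that for metabelian $\g$ these intersections are maximal for large $n$.

He leaves open whether one may take $n=0$, whether weakly rational ideals are always maximal, and how the ideals $I(\lambda)$ correspond to orbits. For general $\g$ he proposes the \emph{deformed Dixmier-Moeglin equivalence}: for each prime $P$ and all large $n$, the ideal $P\cap\widehat{U(\pi^n\cL)}_K$ is primitive if and only if it is weakly rational, if and only if it is locally closed.

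\subsection{Main results}

For $\g$ nilpotent and $\lambda\in\D$, the Galois conjugates of the coadjoint orbit of $\lambda$ form a smooth closed $K$-subvariety $\Omega_\lambda$ of $\g^*$. The \emph{leaf} of $\lambda$ is the connected component of the $K$-affinoid variety $\Omega_\lambda\cap\D$ that contains $\lambda$.

\begin{mainthm}\label{A}
Let $\cL$ be any Lie lattice in a nilpotent Lie algebra $\g$.
\begin{enumerate}
\item[(i)] The weakly rational, rational, primitive, locally closed and maximal ideals of $A$ coincide. They are exactly the ideals $I(\lambda)$ with $\lambda\in\D$.
\item[(ii)] $I(\lambda)=I(\mu)$ if and only if $\lambda$ and $\mu$ lie in the same leaf.
\item[(iii)] The map
\[\mathfrak{q}\longmapsto\bigcap_{\lambda\in V(\mathfrak{q})}I(\lambda)\]
is an order isomorphism from the radical Poisson ideals of $K\langle\cL\rangle$ to the semiprime ideals of $A$. It restricts to a homeomorphism from the Poisson prime spectrum of $K\langle\cL\rangle$ to $\Spec A$.
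\end{enumerate}
\end{mainthm}

\noindent\textbf{Note:} Leaves cannot be replaced by orbits. Let $\cL$ be spanned by the operators $p\frac{d}{dt}$, $1$, $t$ and $t(t-1)/p$. One of its orbits meets $\D$ in $\{(\tau,\xi):|\tau(\tau-1)|\leq|p|,\ |\xi|\leq1\}$, which has two components.\\

\noindent Our second theorem extends the equivalence in (i) beyond the nilpotent case. We call $\g$ \emph{algebraic} if $\g\otimes\Kb$ is the Lie algebra of a linear algebraic group. The dimension function $d$ is recalled in Section 2.1.

\begin{mainthm}\label{B}
Let $\cL$ be any Lie lattice in an algebraic Lie algebra $\g$. For a prime ideal $P$ of $A$:
\begin{center}
$P$ is locally closed $\iff$ $P$ is primitive $\iff$ $P$ is rational $\iff$ $P\cap U$ is primitive.
\end{center}
When these conditions hold, $d(A/P)=\GK U/(P\cap U)$, and only finitely many primes of $A$ have the same intersection with $U$ as $P$.
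\end{mainthm}

\noindent Some hypothesis on $\g$ is necessary, and deforming does not help.

\begin{mainthm}\label{C}
For $\alpha\in\cO$ let $\cL_\alpha$ have basis $x,y,w$, with
\[[x,y]=p^2y,\qquad [x,w]=y+p^2\alpha w,\qquad [y,w]=0.\]
For every $n\geq0$, the zero ideal of $\widehat{U(\pi^n\cL_\alpha)}_K$ is
\begin{enumerate}
\item[(i)] primitive but not locally closed, if $\alpha\notin\Q$;
\item[(ii)] rational but not primitive, if $\alpha=1$.
\end{enumerate}
\end{mainthm}

\noindent Thus the deformed equivalence is false in general, even with ``rational'' in place of ``weakly rational''. We do not determine exactly which non-algebraic Lie algebras satisfy the equivalence.\\

\noindent We prove Theorem \ref{B} first, in Sections 3 and 4. The method comes from transcendence theory: the pigeonhole principle produces an element that is $p$-adically very small, and Liouville's inequality shows that it cannot be. In Section 5 we deduce Theorem \ref{A}, using families of induced modules over a Grassmannian. Section 6 contains the counterexamples.

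\section{Preliminaries}

\subsection{Dimension}

The rings $A^\circ$ and $A$ are Noetherian. Finitely generated $A$-modules are Banach spaces, and their submodules are closed \cite[\S3]{AW}. As $U$ is dense in $A$, a closed subspace that is stable under $U$ is stable under $A$. In particular $AI=IA$ for each ideal $I$ of $U$.

A \emph{lattice} in a finitely generated $A$-module $M$ is a finitely generated $A^\circ$-submodule $L$ that spans $M$. The ring $A^\circ/\pi A^\circ=U(\cL/\pi\cL)$ is a finite module over a finitely generated central $k$-subalgebra $\cZ$. Put
\[\Supp M:=\Supp_{\cZ}(L/\pi L),\qquad d(M):=\dim\Supp M.\]
Any two lattices are commensurable. Hence neither $\Supp M$ nor the lengths of $L/\pi L$ at its generic points depend on $L$, and these lengths are additive in exact sequences. So if $P$ is prime and $c$ is a regular element of $S=A/P$, then $\Supp(S/Sc)$ contains no generic point of $\Supp S$. Every non-zero ideal of $S$ contains a regular element, so for primes $P,P'$ we have
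\begin{equation}\label{drop}
P\subsetneq P'\ \Longrightarrow\ d(A/P')<d(A/P).
\end{equation}

\begin{lemma}\label{restrict}
Let $P$ be a prime ideal of $A$, and put $S=A/P$ and $R=U/(P\cap U)$. Then $R$ is prime, $Q(R)\subseteq Q(S)$, $Z(Q(R))\subseteq Z(Q(S))$ and $d(S)\leq\GK R$.
\end{lemma}

\begin{proof}
If $aRb=0$ then $aSb=0$ by density, so $R$ is prime. The elements of $S$ killed on the left by some regular element of $R$ form a left $R$-submodule and a right ideal. This right ideal is closed, hence two-sided. It contains no regular element of $S$, so it is zero. Therefore regular elements of $R$ are regular in $S$, and $Q(R)\subseteq Q(S)$.

If $q=c^{-1}a=be^{-1}$ is central in $Q(R)$, with $a,b,c,e\in R$, then $ase=csb$ for all $s\in R$. By continuity this holds for all $s\in S$, so $q$ is central in $Q(S)$.

Finally, let $S^\circ$ be the image of $A^\circ$ in $S$. The $n$th PBW piece of $U(\cL)$ maps onto a free $\cO$-submodule of $S^\circ$ whose rank is the dimension of the $n$th piece of $R$. These submodules span $S^\circ/\pi S^\circ$, so $d(S)=\GK_k(S^\circ/\pi S^\circ)\leq\GK R$.
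\end{proof}

\subsection{Completion at a closed point}

\begin{lemma}\label{compact}
Let $P$ be a prime ideal of $A$, let $S=A/P$, and let $\Sigma\subseteq Q(S)$ be finite. Then the subring generated by $S$ and $\Sigma$ embeds into $T=T^\circ[1/\pi]$, where $T^\circ$ is a torsion-free $\cO$-algebra containing the image of $A^\circ$. Moreover $T^\circ$ is complete and separated for a descending chain of ideals $\fa_N\ni\pi^N$ such that:
\begin{enumerate}
\item[(i)] $\log|T^\circ/\fa_N|=O(N^{d(S)+1})$;
\item[(ii)] there is $\kappa\geq1$ such that $x\in T^\circ$ and $px\in\fa_{N+\kappa}$ imply $x\in\fa_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S^\circ$ be the image of $A^\circ$, and choose a regular $c\in S^\circ$ with $c\Sigma\subseteq S$. Choose a closed point $\mathfrak{m}\in\Supp S\setminus\Supp(S/Sc)$, and lift generators of $\mathfrak{m}$ to elements $\zeta_i\in A^\circ$. Put
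\[\mathfrak{M}:=\pi A^\circ+\sum_i A^\circ\zeta_i,\qquad \mathfrak{b}_N:=\sum_{2i+j\geq N}\pi^i\mathfrak{M}^j.\]
These are two-sided ideals, because $[\zeta_i,A^\circ]\subseteq\pi A^\circ$. The Rees ring $\bigoplus\mathfrak{b}_Nt^N$ is generated by the Noetherian ring $\Lambda=A^\circ[\pi t,\pi t^2]$ and the elements $\zeta_it$. The commutators $[\zeta_it,\Lambda]$ and $[\zeta_it,\zeta_jt]$ lie in $\Lambda$. Filtering by degree in the $\zeta_it$ therefore gives a quotient of a polynomial ring over $\Lambda$, so the Rees ring is Noetherian.

Consequently, for finitely generated $A^\circ$-modules $L'\subseteq L$ there is $\kappa$ with $L'\cap\mathfrak{b}_{N+\kappa}L\subseteq\mathfrak{b}_NL'$ for all $N$. In particular, completion along $(\mathfrak{b}_N)$ is exact on finitely generated modules. Let $T^\circ$ be the completion of $S^\circ$, and let $\fa_N$ be the closure of $\mathfrak{b}_NS^\circ$. It is non-zero because $\mathfrak{m}\in\Supp S$. Taking $L'=pS^\circ$ gives (ii). For (i), note that $\mathfrak{M}^N\subseteq\mathfrak{b}_N$, and that $S^\circ/\mathfrak{M}^NS^\circ$ is filtered by $N$ quotients of $(S^\circ/\pi S^\circ)\otimes_\cZ\cZ/\mathfrak{m}^N$.

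By exactness, right multiplication by any regular element of $S^\circ$ is injective on $T^\circ$. So $T^\circ$ is torsion-free, $S$ embeds in $T$, and $T$ embeds in $T\otimes_SQ(S)$. Since $\mathfrak{m}\notin\Supp(S/Sc)$, the completion of $S^\circ/S^\circ c$ is killed by a power of $\pi$, so $Tc=T$. The subring $\{q\in Q(S):Tq\subseteq T\}$ therefore contains $S$ and $c^{-1}$, and $q\mapsto1\cdot q$ embeds it into $T$.
\end{proof}

\subsection{The Nullstellensatz}

The affinoid form of Quillen's lemma is due to Ardakov and Wadsley \cite[\S8]{AW}, and was extended by Stanciu \cite[Theorem 6.4.6]{Thesis}. Part (ii) below follows the argument of \cite[Theorem 5.2]{Jones}. We include proofs because we need both statements for every lattice in every Lie algebra.

\begin{proposition}\label{null}
\begin{enumerate}
\item[(i)] Every endomorphism of a simple $A$-module is algebraic over $K$.
\item[(ii)] Every prime ideal of $A$ is an intersection of primitive ideals.
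\item[(iii)] Locally closed primes are primitive, and primitive ideals are rational.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $M$ be simple, let $\phi\in\End_AM$, and let $E=K(\phi)\subseteq\End_AM$. The elements of $E$ that preserve some lattice form a ring $V$, since $E$ is commutative. Fix a generic point $\eta$ of $\Supp M$. If $0\neq f\in V$ preserves $L$, let $\nu(f)$ be the length of $L/fL$ at $\eta$. This is independent of $L$ and additive in $f$, and $r:=\nu(\pi)>0$. We use the following remark twice.
\begin{center}
$(*)$\quad If $f\in E$ maps a lattice $L$ to a lattice $L'$, injectively modulo $\pi$, then $fL=L'$.
\end{center}
Indeed $L'/fL$ is torsion-free, and it is torsion because $f$ is bijective on $M$.

Suppose $f$ preserves $L$, and view $L/\pi L$ as a finite $\cZ[t]$-module with $t$ acting by $f$. All but finitely many monic irreducible polynomials in $k[t]$ act injectively, hence bijectively by $(*)$. By Chevalley's theorem the support has finite image in $\Spec k[t]$, so $f$ is algebraic modulo $\pi$. Now $\End_{A^\circ}L$ is a $\pi$-adically complete domain, so it has no non-trivial idempotents modulo $\pi$. Hence the minimal polynomial of $f$ modulo $\pi$ is a power of an irreducible polynomial $g_f$. Thus either $fL=L$, or $f$ is nilpotent modulo $\pi$, in which case $f=0$ or $\nu(f)>0$. In particular the stabiliser of $L$ in $E$ is a local ring.

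Next take any $f\in E^\times$, and put $L_n=L+fL+\dots+f^nL$. Then $\bigoplus L_n/\pi L_n$ is a finite graded $\cZ[X,Y]$-module, with $X$ acting by inclusion and $Y$ by $f$. Choose a form $g\in\cO[X,Y]$ of degree $e>0$ whose reduction lies in no associated prime, apart from those containing both $X$ and $Y$. For large $n$, $(*)$ gives $g(1,f)L_n=L_{n+e}$. So the elements $f^i/g(1,f)$ with $0\leq i\leq e$ preserve $L_n$. Some $\cO$-linear combination of them is $1$, so one of them is a unit in the stabiliser of $L_n$. Hence $f\in V$ or $f^{-1}\in V$.

Therefore $V$ is a discrete valuation ring of $E$, with valuation $\nu$. The residue of $f\in V$ is a root of $g_f$. Also $g_f$ has a root in an extension of degree at most $r$ of the residue field of $\eta$, which is a finitely generated field. So $\deg g_f$ is bounded, and $V$ has finite residue field. Hence $V$ is finite over $\cO$, and $E$ is finite over $K$.

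(ii) Let $S$ be a prime quotient of $A$. If its Jacobson radical is non-zero, it contains a regular element $c$. Apply Lemma \ref{compact} with $\Sigma=\{c^{-1}\}$, and choose $a$ with $u:=\pi^ac^{-1}\in T^\circ$. The map $S\langle X\rangle\to T$, $\sum s_nX^n\mapsto\sum s_nu^n$, kills the left ideal generated by $cX-\pi^a$, so this left ideal is proper. Hence some simple $S\langle X\rangle$-module contains $v\neq0$ with $cXv=\pi^av$. By (i) for the lattice $\cL\oplus\cO X$, the non-zero endomorphism $X$ is algebraic. So $g(c)v=0$ for some $g\in K[t]$ with $g(0)\neq0$. This is impossible, as $g(c)$ is a unit.

(iii) The first claim follows from (ii). The second follows from (i), since $Z(Q(A/\Ann M))$ embeds in $\End_AM$ for $M$ simple \cite[4.1.6]{Dixmier}.
\end{proof}

\section{Models over $\Q$}

This section is purely classical. Its aim is to replace a primitive quotient of $U$ by an algebra defined over $\Q$, where Liouville's inequality is available. The reduction follows the pattern of \cite[Chapter 10]{Dixmier} and \cite{Duflo}. We write $\W_m$ for the $m$th Weyl algebra.

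\begin{definition}
A \emph{model} is a $\Q$-algebra $B=\W_m\otimes U(\mathfrak{s})/\Ann L(\mu)$, where $\mathfrak{s}$ is split semisimple over $\Q$ (possibly zero), and $L(\mu)$ is a simple highest weight module with rational highest weight. We write $B_F:=B\otimes_\Q F$.
\end{definition}

\subsection{Extensions of finite rank}

\begin{lemma}\label{finite-rank}
Let $R\subseteq R'$ be prime Noetherian $\Kb$-algebras, and let $Q=Q(R)$. Suppose that $V=R'\otimes_RQ$ has finite length as a right $Q$-module. Then $Q(R')$ embeds in $M_r(Q)$ for some $r$. If $Z(Q)=\Kb$, then $Z(Q(R'))=\Kb$.
\end{lemma}

\begin{proof}
By flatness $V\neq0$, and regular elements of $R'$ act injectively, hence bijectively, on $V$. So the simple ring $Q(R')$ embeds in $\End_QV$. Some power of $V$ is free over $Q$, which gives the first claim.

Let $z\in Z(Q(R'))$ and $v=1\otimes1$. For large $n$, the tuples $(q_i)\in Q^{n+1}$ with $\sum z^ivq_i=0$ form a non-zero right $Q$-submodule. It is stable under left multiplication by $R$, and hence by $Q$, since it has finite length. A non-zero sub-bimodule of $Q^{n+1}$ meets $Z(Q)^{n+1}$ non-trivially. So $z$ is algebraic over $Z(Q)$.
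\end{proof}

\subsection{Existence of models}

\begin{proposition}\label{model}
Let $G$ be a connected linear algebraic group over $\Kb$, and let $R$ be a prime quotient of $U(\mathrm{Lie}\,G)$ with $Z(Q(R))=\Kb$. Then there is a model $B$ with $\GK B\geq\GK R$ and an embedding $B_{\Kb}\hookrightarrow M_r(Q(R))$ for some $r$.
\end{proposition}

\begin{proof}
In this proof $\g=\mathrm{Lie}\,G$ and $R=U(\g)/I$.

\medskip\noindent\emph{The reductive case.} The centre acts by scalars, so we may assume that $\g$ is semisimple. Represent the central character of $R$ by a weight $\mu$. The roots $\alpha$ with $\langle\mu,\alpha^\vee\rangle\in\Q$ form a Levi subsystem. After moving $\mu$ by the Weyl group, they are the roots of the Levi factor $\mathfrak{l}$ of a standard parabolic $\mathfrak{p}$. By Duflo's theorem \cite[Kapitel 7]{Jantzen}, a further move by the integral Weyl group of $\mu$ achieves $I=\Ann L(\mu)$. This group lies in the Weyl group of $\mathfrak{l}$.

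The highest weights of the composition factors of $U(\g)\otimes_{U(\mathfrak{p})}L_{\mathfrak{l}}(\mu)$ are conjugate to $\mu$ under the dot action of the integral Weyl group. So they can occur only in the top layer $L_{\mathfrak{l}}(\mu)$, and this induced module is $L(\mu)$. With $m=\dim\g/\mathfrak{p}$, Conze's embedding \cite{Conze74}, \cite[Kapitel 15]{Jantzen} of the induced quotient gives
\[R\hookrightarrow R':=\W_m\otimes U(\mathfrak{l})/\Ann L_{\mathfrak{l}}(\mu).\]
As $\mu$ is rational on the coroots of $\mathfrak{l}$, we have $R'=B_{\Kb}$ for a model $B$.

For a simple highest weight module $L$, Joseph's formula says that the quotient by $\Ann L$ has dimension $2\GK L$ \cite[10.9]{Jantzen}. Applied to $\g$ and $\mathfrak{l}$, it shows that $R$ and $R'$ have the same dimension $D$. Both are quotients of enveloping algebras, so both have growth of exact order $n^D$. This bounds the rank of a free right $R$-submodule of $R'$. So $R'\otimes_RQ(R)$ has finite length, and Lemma \ref{finite-rank} applies.

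\medskip\noindent\emph{The general case.} We use induction on $\dim G$. It suffices to find a prime Noetherian algebra $R'=\mathcal{D}\otimes R_1$ such that
\begin{equation}\label{step}
\W_m\subseteq\mathcal{D},\qquad Q(R')\hookrightarrow M_r(Q(R)),\qquad\GK R\leq2m+\GK R_1,
\end{equation}
and such that the proposition is known for $R_1$. For if $B_1$ is a model for $R_1$, then $\W_m\otimes B_1$ is one for $R$.

Let $\mathfrak{u}$ be the Lie algebra of the unipotent radical. Every ideal of $\g$ inside $\mathfrak{u}$ is the Lie algebra of a normal subgroup, so we may assume $I\cap\mathfrak{u}=0$.

Suppose first that some abelian ideal $\fa\subseteq\mathfrak{u}$ of $\g$ has non-scalar image in $R$. The image $C$ of $U(\fa)$ is a domain \cite[3.3.4]{Dixmier}. Its non-zero elements are locally ad-nilpotent, so they form an Ore set in $R$, necessarily of regular elements. Let $E$ be the fraction field of $C$, and $R_E\subseteq Q(R)$ the localisation. Then $R_E=(E\#U(\g))/J$ for some ideal $J$. Since $E^G\subseteq Z(Q(R))=\Kb$, Rosenlicht's theorem gives a dense orbit $G/H$ in $\Spec C$, of dimension $m>0$.

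Choose a finite extension $E'/E$ over which the $H$-torsor $G\to G/H$ becomes trivial. The action Lie algebroid of $G/H$ is the Atiyah algebroid of this torsor, so
\[E'\#U(\g)\cong\mathcal{D}\otimes U(\mathrm{Lie}\,H),\]
where $\mathcal{D}$ is the ring of differential operators of $E'/\Kb$. The algebra $\mathcal{D}$ is central simple, contains $\W_m$, and has Gelfand-Kirillov dimension $2m$.

The left ideal $E'J$ is two-sided. Indeed, each element of the bimodule $E'\#U(\g)$ is killed by a power of the diagonal ideal of $E'\otimes E'$. Since $E'/E$ is separable, $E'\otimes E$ surjects onto the quotient by any such power. So $E'J$, being stable under $E$ on the right, is stable under $E'$.

The quotient $E'\otimes_ER_E$ contains $R_E$ and is finite over it on the right. Some product of its minimal primes is zero, so one of them meets $R_E$ trivially. The corresponding quotient has the form $R'=\mathcal{D}\otimes R_1$, with $R_1$ a prime quotient of $U(\mathrm{Lie}\,H)$. Lemma \ref{finite-rank} for $R_E\subseteq R'$ gives (\ref{step}), and shows that $Z(Q(R_1))=\Kb$. So induction applies to $R_1$.

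Otherwise every abelian ideal of $\g$ inside $\mathfrak{u}$ acts by scalars, so is central of dimension at most one. Then $\mathfrak{u}$ is zero or a Heisenberg algebra \cite[4.6.2]{Dixmier}, and it generates a Weyl algebra $\W_m$ in $R$. A reductive complement $\mathfrak{r}$ of $\mathfrak{u}$ acts on $\W_m$ through $\mathfrak{sp}_{2m}$, which is realised by quadratic elements of $\W_m$. Subtracting these elements gives $R=\W_m\otimes R_1$, with $R_1$ a rational prime quotient of $U(\mathfrak{r})$. The reductive case completes the proof.
\end{proof}

\begin{corollary}\label{modelK}
Let $\g$ be algebraic over $K$, and let $R$ be the quotient of $U$ by a rational ideal. Then there is a model $B$ with $\GK B\geq\GK R$ and an embedding $B_K\hookrightarrow M_r(Q(R))$.
\end{corollary}

\begin{proof}
Let $Q=Q(R)$ and $Z=Z(Q)$. The ring $Q\otimes_K\Kb$ is a localisation of $R\otimes_K\Kb$, so it is Noetherian. It is free over $Z\otimes_K\Kb$, which is therefore Noetherian too. This forces $[Z:K]<\infty$.

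Embed $Z$ in $\Kb$. Then $Q\otimes_Z\Kb$ is Noetherian and is a directed union of simple Artinian rings, so it is simple Artinian, with centre $\Kb$. It is the quotient ring of the image $\widetilde{R}$ of $U\otimes\Kb$, and $\GK\widetilde{R}=\GK R$. Apply Proposition \ref{model} to $\widetilde{R}$. The finitely generated algebra $B_K$ lands in a matrix ring over $Q\otimes_ZF$ for some finite extension $F/Z$, and hence in a matrix ring over $Q$.
\end{proof}

\section{The Dimension of a Primitive Quotient}

\subsection{An effective form of simplicity}

Fix a model $B=\W_m\otimes R_1$, with $R_1=U(\mathfrak{s})/\Ann L(\mu)$. By a \emph{word} we mean a product of standard generators of $\W_m$ and elements of a Chevalley basis of $\mathfrak{s}$. The \emph{size} of an integer combination of words is the sum of the absolute values of its coefficients.

\begin{lemma}\label{effective}
There are a finite dimensional subspace $B_0\subseteq B$, a basis of $B_0$ and a constant $C$ with the following property. Let $n\geq2$, and let $f\neq0$ be an integer combination of words of length at most $n$, of size at most $n^{2n}$. Then some integer combination of elements $afb$, with $a,b$ words of total length at most $Cn$, lies in $B_0$ and has a coordinate of $p$-adic valuation at most $Cn\log n$.
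\end{lemma}

\begin{proof}
Decompose $R_1$ into isotypic components under the adjoint action of $\mathfrak{s}$. By Kostant's theorem \cite{Kostant}, the component of highest weight $\nu$ is finite dimensional and lies in PBW degree at most the height of $\nu$. Also $R_1$ is prime and of finite length as a bimodule \cite[Kapitel 6]{Jantzen}, so it has a smallest non-zero ideal. Choose $j_0$ so large that this ideal meets
\[B_0:=\text{the sum of the components with }\langle\nu+\rho,\alpha^\vee\rangle<j_0\text{ for all roots }\alpha.\]
Write $\mathrm{pr}$ for the equivariant projection $R_1\to B_0$.

Expand $f$ in the monomial basis of $\W_m$, and isolate a term of top degree by taking at most $n$ commutators with generators of $\W_m$. This gives $0\neq f_1\in R_1$ of PBW degree at most $n$. If $\mathfrak{s}=0$, put $w=f_1$.

Otherwise, the ideal generated by $f_1$ is $R_1\cdot\ad(U(\mathfrak{s}))f_1$, and it meets $B_0$. So $\mathrm{pr}(gf_2)\neq0$ for some $g\in R_1$ and some $f_2=\ad(u)f_1$, with $u$ a PBW monomial. On elements of degree at most $n$, the adjoint action of each Chevalley basis element satisfies a polynomial of degree $O(n)$. So we may take $u$ of length $O(n)$. We may also take $g$ isotypic. Its type then occurs in the tensor product of $B_0$ with the dual of the degree $n$ piece of $R_1$, so has height $O(n)$. By Kostant's theorem and linearity, we may replace $g$ by a word of length $O(n)$.

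By the Harish-Chandra isomorphism, there is a central element $z_j\in U(\mathfrak{s})$ that acts in highest weight $\nu$ by
\[e\prod_{\alpha}\bigl(\langle\nu+\rho,\alpha^\vee\rangle-j\bigr),\]
the product being over all roots. Here $e\neq0$ is a fixed integer, chosen so that $z_j$ is a polynomial in $j$ whose coefficients are integer combinations of words. All components of $gf_2$ satisfy $\langle\nu+\rho,\alpha^\vee\rangle\leq C'n$ for an integer constant $C'$. So the operator $\prod_{j=j_0}^{C'n}\ad(z_j)$ kills the components outside $B_0$, and scales those in $B_0$ by non-zero numbers. Let $w$ be the image of $gf_2$ under this operator.

In both cases $0\neq w\in B_0$, and $w$ has the required form. It is an integer combination of words of length $O(n)$, of size $\exp O(n\log n)$.

Now $B$ acts faithfully on the simple module $\Q[t_1,\dots,t_m]\otimes L(\mu)$. Let $v$ be the tensor product of $1$ and a highest weight vector, and let $v^*$ be the functional reading off the coefficient of $v$. The functionals $x\mapsto v^*(axbv)$, for words $a,b$, separate points of $B$. Choose among them a basis of $B_0^*$, and use the dual basis of $B_0$.

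Putting a word of length $l$ into PBW order creates $O(l^2)$ words of smaller length. By induction on $l$, the value $v^*(xv)$ on such a word $x$ has absolute value at most $\exp O(l\log(l+1))$. It lies in $q^{-l}\mathbb{Z}$, where $q$ is a denominator for $\mu$. So a non-zero coordinate of $w$ is a rational number with numerator at most $\exp O(n\log n)$. Its $p$-adic valuation is therefore at most $O(n\log n)$.
\end{proof}

\begin{theorem}\label{lower}
Let $S$ be a prime quotient of $A$, and let $B$ be a model such that $B_K$ embeds in $M_r(Q(S))$. Then $d(S)\geq\GK B$.
\end{theorem}

\begin{proof}
Put $d=d(S)$ and $D=\GK B$, and suppose that $d<D$. Apply Lemma \ref{compact} to the matrix entries of the generators of $B$, and replace $T^\circ$ and $\fa_N$ by the corresponding sets of $r\times r$ matrices. Then $B_K\subseteq T$. Choose $a$ such that $p^a$ times each generator lies in $T^\circ$. Choose $\varepsilon>0$ with $(1+\varepsilon)(d+1)<D+1$, and put $N=\lfloor n^{1+\varepsilon}\rfloor$.

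A maximal linearly independent set of words of length at most $n$ has cardinality of exact order $n^D$. So there are at least $\exp(cn^{D+1})$ combinations of these words with integer coefficients in $[0,n^n]$, for some $c>0$. For large $n$ this exceeds $|T^\circ/\fa_N|$. By the pigeonhole principle there is an element $f\neq0$ as in Lemma \ref{effective} with $p^{an}f\in\fa_N$. Since $\fa_N$ is an ideal, the element $w\in B_0$ provided by that lemma satisfies $p^{O(n)}w\in\fa_N$.

As $T^\circ$ is separated, $\Lambda:=(B_0\otimes\Q_p)\cap T^\circ$ is a $\mathbb{Z}_p$-lattice in $B_0\otimes\Q_p$. By compactness of $\Lambda\setminus p\Lambda$, we have $\Lambda\cap\fa_{N_0}\subseteq p\Lambda$ for some $N_0$. Lemma \ref{compact}(ii) then gives $\Lambda\cap\fa_{N_0+\kappa j}\subseteq p^j\Lambda$ for all $j$. So every coordinate of $w$ has valuation at least $N/\kappa-O(n)$. For large $n$ this exceeds $Cn\log n$, a contradiction.
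\end{proof}

\subsection{Proof of Theorem \ref{B}}

Let $I$ be a rational ideal of $U$, and let $P$ be a prime of $A$ with $P\cap U=I$. Lemma \ref{restrict}, Corollary \ref{modelK} and Theorem \ref{lower} give
\[\GK U/I\leq\GK B\leq d(A/P)\leq\GK U/I.\]
So $d(A/P)=\GK U/I$. By (\ref{drop}), the primes of $A$ meeting $U$ in $I$ are pairwise incomparable. Each of them is therefore minimal over $AI$, so there are only finitely many.

Moreover, every prime strictly containing $P$ meets $U$ in a prime strictly containing $I$. By the classical equivalence $I$ is locally closed, so all these primes contain a common element of $U\setminus I$. Hence $P$ is locally closed.

By Proposition \ref{null}, locally closed implies primitive, which implies rational. If $P$ is rational then so is $P\cap U$, by Lemma \ref{restrict}. For ideals of $U$, rational means the same as primitive. This closes the cycle of implications.\qed

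\begin{corollary}\label{maximal}
Let $\g$ be nilpotent. Then every weakly rational ideal $P$ of $A$ is maximal. Moreover $I=P\cap U$ is maximal, and only finitely many primes of $A$ contain $I$, all of them maximal.
\end{corollary}

\begin{proof}
By density $Z(U/I)\subseteq Z(A/P)$, so $I$ is weakly rational, and hence maximal \cite[4.7.4]{Dixmier}. Every prime containing $I$ thus meets $U$ in $I$. Nilpotent Lie algebras are algebraic, so these primes are finite in number and pairwise incomparable.
\end{proof}

\section{The Dixmier Map}

Throughout this section $\g$ is nilpotent, with centre $\mathfrak{z}$.

\subsection{Pairs and reducing quadruples}

A subset of $\D$ is \emph{closed} if it is the zero set of an ideal of $K\langle\cL\rangle$. For $u\in\cL$, the map $g_u:=\exp(p^2\ad u)$ is an automorphism of $\cL$ which is inner on $A$. The series for $\exp$ and $\log$ show that a closed subspace of $A$ or $K\langle\cL\rangle$ is stable under all $g_u$ if and only if it is stable under $\ad\g$. We call a subset of $\D$ \emph{invariant} if it is stable under all $g_u$. Thus closed invariant sets correspond to radical Poisson ideals.

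\begin{definition}
A \emph{pair} $(\h,\chi)$ consists of a subalgebra $\h\subseteq\g$ and a character $\chi$ of $\h$ with $\chi(\h\cap\cL)\subseteq\cO$. We set
\[M(\h,\chi):=A\otimes_{\widehat{U(\h\cap\cL)}_K}K_\chi,\qquad\Pi(\h,\chi):=\{\lambda\in\D:\lambda|_\h=\chi\},\]
and write $v$ for the canonical generator of $M(\h,\chi)$.
\end{definition}

\noindent The set $\Pi(\h,\chi)$ is a polydisc. If $e_1,\dots,e_s\in\cL$ lift a basis of $\cL/(\h\cap\cL)$, then the vectors $e^\beta v$ form an orthonormal basis of $M(\h,\chi)$. We also allow pairs over finite extensions $F/K$, which give modules over $A_F=A\otimes_KF$. By definition $\widehat{D(\lambda)}=M(\mathfrak{b},\lambda|_{\mathfrak{b}})$, where $\mathfrak{b}$ is a polarisation at $\lambda$, that is, a subalgebra which is maximal isotropic for $\lambda([-,-])$.

We use the following results from \cite{Jones}.
\begin{itemize}
\item[(J1)] $I(\lambda)$ depends neither on the polarisation nor on the field $F$ of definition, and it is primitive when $F=K$ (Theorems 3.6 and 4.4, Corollary 6.4).
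\item[(J2)] The annihilator of a module induced from a finitely generated $\widehat{U(\h\cap\cL)}_K$-module depends only on the annihilator of the latter (Lemma 4.1).
\end{itemize}
By (J1) and Corollary \ref{maximal}, every $I(\lambda)$ is maximal, since $A/I(\lambda)$ has a central extension that is a primitive quotient of $A_F$.

If $P$ is maximal and $F/K$ is Galois, then $A_F/PA_F$ is a finite product of simple rings, permuted transitively by the Galois group. For $F$ large enough, $\mathfrak{z}$ acts on each factor by scalars. We will extend $K$ in this way during our inductions.

All of these inductions are on $\dim\g$, following Dixmier's strategy as used in \cite{Jones}, and they are trivial when $\dim\g\leq1$. In each of them $\mathfrak{z}$ acts by a character $\chi$, and there are two cases.

\medskip\noindent\emph{Case I: $\fa:=\mathfrak{z}\cap\ker\chi\neq0$.} Then $A/\fa A$ is the affinoid envelope of $\cL/(\fa\cap\cL)$, compatibly with induced modules \cite[Lemma 3.1]{Jones}. We pass to $\g/\fa$, and replace closed sets by their intersections with $\fa^\perp$.

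\medskip\noindent\emph{Case II: $\mathfrak{z}=Kz$ and $\chi(z)\neq0$.} Choose $y\notin\mathfrak{z}$ with $[\g,y]=Kz$. Its centraliser $\g'$ is an ideal of codimension one, and with any $x\notin\g'$ we obtain a reducing quadruple $(x,y,z,\g')$. Write $A'$, $\D'$, $M'$, $\Pi'$ for the objects attached to $\cL\cap\g'$, and $\lambda'=\lambda|_{\g'}$.

By the control theorem \cite[Theorem 4.2]{Jones}, every ideal $J$ of $A$ containing $z-\chi(z)$ satisfies $J=AJ'=J'A$, where $J'=J\cap A'$. If $\lambda(z)=\chi(z)$, then a polarisation at $\lambda'$ is also one at $\lambda$, so $\widehat{D(\lambda)}$ is induced from $\widehat{D(\lambda')}$ and contains it. Hence for such $J$ and $\lambda$,
\begin{equation}\label{control}
J\subseteq I(\lambda)\iff J'\subseteq I(\lambda').
\end{equation}
On the hyperplane $z=\chi(z)$, the element $y$ acts as a non-zero constant vector field along the fibres of $\D\to\D'$. So a closed invariant set $Y$ in this hyperplane is the full preimage of a closed set $Y'\subseteq\D'$, which is stable under $g_u$ for all $u\in\cL$.

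\begin{lemma}\label{induced}
Let $(\h,\chi)$ be a pair, and let $M=M(\h,\chi)$.
\begin{enumerate}
\item[(i)] $\Ann M\subseteq I(\lambda)$ for every $\lambda\in\Pi(\h,\chi)$.
\item[(ii)] Let $Y\supseteq\Pi(\h,\chi)$ be closed and invariant. If $P$ is a maximal ideal with $PM\neq M$, then $P=I(\lambda)$ for some $\lambda\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $\lambda$ is defined over $K$. Replacing $\h$ by $\h+\mathfrak{z}$ replaces $M$ by a quotient, so we may assume $\mathfrak{z}\subseteq\h$. Case I follows by induction, so consider Case II.

If $\h\subseteq\g'$, then $A'\cap\Ann M$ kills $M'(\h,\chi)\subseteq M$. It lies in $I(\lambda')$ by induction, and (\ref{control}) applies. If $\h\not\subseteq\g'$, then $\lambda([\h,y])\neq0$. So $\h$ and $\h_1:=(\h\cap\g')+Ky$ are two polarisations of the subalgebra $\h+Ky$ at $\lambda$. By (J1) and (J2), $M$ and $M(\h_1,\lambda|_{\h_1})$ have the same annihilator, and $\h_1\subseteq\g'$.

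(ii) After extending $K$ and replacing $P$ by a suitable maximal ideal above it, $\mathfrak{z}$ acts on $A/P$ by scalars. The image $\bar{v}$ of $v$ in $M/PM$ is then an eigenvector for $\h+\mathfrak{z}$. So we may assume $\mathfrak{z}\subseteq\h$, which only shrinks $\Pi(\h,\chi)$. Again Case I follows by induction.

In Case II, intersect $Y$ with the hyperplane $z=\chi(z)$, and put $\h_0=\h\cap\g'$. Since $\g'/\h_0\to\g/\h$ is injective, $\Pi(\h,\chi)$ maps onto a non-empty open subset of the polydisc $\Pi'(\h_0,\chi)$. Hence $\Pi'(\h_0,\chi)\subseteq Y'$. Now $A'\bar{v}$ is a non-zero quotient of $M'(\h_0,\chi)$ killed by $P\cap A'$. The annihilator of a simple quotient of it is maximal, so by induction it equals $I(\lambda')$ for some $\lambda'\in Y'$. Any $\lambda\in\D$ extending $\lambda'$ lies in $Y$, and $P\subseteq I(\lambda)$ by (\ref{control}).
\end{proof}

\subsection{An Artin-Rees property}

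\begin{lemma}\label{AR}
Let $J$ be an ideal of $A$, and let $N$ be a finitely generated module with $JN=N$. Then $JN_1=N_1$ for every submodule $N_1$ of $N$.
\end{lemma}

\begin{proof}
First note that the lemma implies that comaximal ideals $J_1,J_2$ commute. Indeed, for $N=A/J_2J_1$ we have $J_2^2N=J_2(J_1+J_2)N=J_2N$. The submodule $J_1J_2N$ of $J_2N$ is killed by $J_2$, so it is zero. Thus $J_1J_2\subseteq J_2J_1$, and we conclude by symmetry.

We now argue by induction. If $JN_1\neq N_1$, then $PN_1\neq N_1$ for some maximal ideal $P\supseteq J$, while $PN=N$. After extending $K$ we may assume that $\mathfrak{z}$ acts on $A/P$ by scalars. Let $I=P\cap U$, and let $P=P_1,\dots,P_s$ be the primes containing $I$. They are maximal by Corollary \ref{maximal}.

These primes commute modulo $AI$. In Case I this holds by induction. In Case II the ideals $P_i'=P_i\cap A'$ are pairwise comaximal, since $A(P_i'+P_j')=A$. So they commute by induction, and $P_iP_j=AP_i'P_j'=P_jP_i$.

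Some product of the $P_i$ lies in $AI$. By the Chinese remainder theorem, $A/AI=\prod_iA/(AI+P_i^n)$ for large $n$. Hence $P^\flat:=AI+P^n$ is generated modulo $AI$ by a central idempotent. Every ideal of $U$ is generated by a centralising sequence \cite[14.3.4]{MR}, and by density such a sequence for $I$ remains centralising in $A$. So $P^\flat$ is polycentral, and it has the Artin-Rees property \cite[4.2.7]{MR}. Since $P^\flat N=N$, for large $l$ we get
\[N_1=N_1\cap(P^\flat)^lN\subseteq P^\flat N_1\subseteq PN_1,\]
a contradiction.
\end{proof}

\subsection{Families of induced modules}

Fix $r$, and let $\cG$ be the Grassmannian over $\cO$ of rank $r$ direct summands of $\cL$. Let $\cG_i$ be its standard affine charts, on which the Pl\"ucker coordinate $p_i$ is invertible. Consider the vector bundle over $\cG$ that parametrises a summand together with a linear form on it, and take its $\pi$-adic completion. The pairs $(\h,\chi)$ with $\dim\h=r$ form a closed analytic subset of the generic fibre.

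Let $\cP$ be a reduced closed analytic set of such pairs, and let $\mathfrak{P}$ be its $\cO$-flat closure in the formal vector bundle. Over $\mathfrak{P}$ the tautological subbundle is a Lie subalgebra with a character. Inducing this character and completing gives a sheaf $\cM^\circ$ of $A^\circ$-modules, with a canonical section $v$. If $C_i^\circ$ is the coordinate ring of $\mathfrak{P}$ over $\cG_i$, then by the PBW theorem the sections over $\cG_i$ are
\[\cM_i^\circ=\widehat{\bigoplus_\beta}\;C_i^\circ\,e^\beta v,\]
where the $e_j$ are the basis vectors complementary to the chart. The fibre of $\cM_i:=\cM_i^\circ[1/\pi]$ at a pair is $M(\h,\chi)$. In particular, for $a\in A$ the condition $av=0$ defines a closed analytic set of pairs.

For an ideal $J$ of $A$, put $Y(J):=\{\lambda\in\D:J\subseteq I(\lambda)\}$. The next result is the affinoid version of the continuity theorem of Conze and Duflo \cite{CD}.

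\begin{proposition}\label{continuous}
$Y(J)$ is closed and invariant.
\end{proposition}

\begin{proof}
Consider the points $(\lambda,\h)\in\D\times\cG_K^{\mathrm{an}}$ for which $(\h,\lambda|_\h)$ is a pair with $Jv=0$. They form a closed analytic set, whose image in $\D$ is closed by Kiehl's proper mapping theorem \cite[9.6.3]{BGR}. By Lemma \ref{induced}(i) and the existence of polarisations, $Y(J)$ is the union of these images over all $r$. It is invariant because $I(g_u\lambda)=g_u(I(\lambda))$ and $g_u$ is inner.
\end{proof}

\begin{proposition}\label{closed}
Let $Y\subseteq\D$ be closed and invariant. Then $\{I(\lambda):\lambda\in Y\}$ is the set of all maximal ideals containing some fixed ideal of $A$.
\end{proposition}

\begin{proof}
Fix $r$, and let $\cP$ be the set of pairs with $\dim\h=r$ and $\Pi(\h,\chi)\subseteq Y$. On each chart, $\Pi(\h,\chi)$ is parametrised by the coordinates $\lambda(e_j)$. Expanding the equations of $Y$ in these coordinates shows that $\cP$ is closed. Put
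\[J_r:=\{a\in A:av=0\text{ in }M(\h,\chi)\text{ for all }(\h,\chi)\in\cP\}.\]
This left ideal is stable under every $g_u$, hence under $\ad\g$, so it is two-sided.

Let $\lambda\in Y$ have a polarisation $\mathfrak{b}$ of dimension $r$. The vector fields coming from $\mathfrak{b}$ are tangent to the polydisc $\Pi(\mathfrak{b},\lambda|_{\mathfrak{b}})$, and they span its tangent space at $\lambda$. They preserve the ideal of $Y$, so this polydisc lies in $Y$. Hence $J_r\subseteq I(\lambda)$.

It remains to show that each maximal ideal $P\supseteq J_r$ is $I(\lambda)$ for some $\lambda\in Y$, for then $\bigcap_rJ_r$ is the ideal we want. By Lemma \ref{induced}(ii), applied over the field of definition of the pair, it suffices to find a pair in $\cP$ with $PM(\h,\chi)\neq M(\h,\chi)$. Suppose that there is none.

The module $\cM_i$ is cyclic over $A\widehat{\otimes}C_i$, where $C_i=C_i^\circ[1/\pi]$. This ring is a quotient of an affinoid enveloping algebra. By Proposition \ref{null}(i), any simple quotient of $\cM_i/P\cM_i$ is killed by a maximal ideal of $C_i$, so it is a quotient of a fibre. Therefore $P\cM_i=\cM_i$ for all $i$. With $P^\circ=P\cap A^\circ$, we can thus choose $s$ such that $\pi^s\cM_i^\circ\subseteq P^\circ\cM_i^\circ$ for all $i$.

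Regard $\cM^{(t)}:=\cM^\circ/\pi^t\cM^\circ$ as a quasi-coherent sheaf on $\cG$. It is generated by $v$ over $\cO_\cG\otimes A^\circ$. Indeed, $C_i^\circ/\pi^t$ is generated over $\cO(\cG_i)$ by the values $\chi(h_j)$ on a tautological basis, and $\chi(h_j)v=h_jv$. Any $\cO_\cG\otimes A^\circ/\pi^t$-module of finite type has a finite filtration by coherent sheaves on $\cG_k\times\Spec\cZ$. So Serre's finiteness and vanishing theorems apply to such modules. Choose $n\geq1$ so large that:
\begin{itemize}
\item $H^1(\cG,\cM^{(1)}(n))=0$;
\item the surjection $\cO_\cG\otimes P^\circ/\pi^{s+1}P^\circ\to P^\circ\cM^{(s+1)}$, $a\mapsto av$, is surjective on global sections after twisting by $\cO_\cG(n)$.
\end{itemize}
Put $N^\circ:=\varprojlim_t\Gamma(\cG,\cM^{(t)}(n))$. Since $\cM^\circ$ is $\cO$-flat, the first condition gives $N^\circ/\pi^tN^\circ=\Gamma(\cG,\cM^{(t)}(n))$. So $N^\circ$ is finitely generated over $A^\circ$. The second condition gives
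\[\pi^sN^\circ\subseteq P^\circ N^\circ+\pi^{s+1}N^\circ.\]
By Nakayama's lemma $\pi^sN^\circ\subseteq P^\circ N^\circ$, so $N:=N^\circ[1/\pi]$ satisfies $PN=N$.

On the other hand, $a\mapsto(ap_i^nv)_i$ embeds $A/J_r$ in a finite direct sum of copies of $N$. By Lemma \ref{AR} we get $P+J_r=A$, contradicting $J_r\subseteq P$.
\end{proof}

\begin{proposition}\label{injective}
Let $Y\subseteq\D$ be closed and invariant. If $\lambda\in Y$ and $I(\lambda)=I(\mu)$, then $\mu\in Y$.
\end{proposition}

\begin{proof}
Pass to a Galois extension over which $\lambda$ and $\mu$ are defined. After replacing $\lambda$ by a Galois conjugate, which still lies in $Y$, the two annihilators agree over this extension. So we may assume that $\lambda$ and $\mu$ are defined over $K$. They then have the same restriction $\chi$ to $\mathfrak{z}$. Case I follows by induction.

In Case II, intersect $Y$ with the hyperplane $z=\chi(z)$, and put $J':=\bigcap_{\nu\in Y'}I(\nu)\trianglelefteq A'$. By Proposition \ref{closed} and the inductive hypothesis, $Y(J')=Y'$. The ideal $J'$ is stable under $g_u$ for all $u\in\cL$, so $J:=AJ'$ is a two-sided ideal of $A$. It contains $z-\chi(z)$, and $J\cap A'=J'$. By (\ref{control}) we have $J\subseteq I(\lambda)=I(\mu)$, and then $J'\subseteq I(\mu')$. So $\mu'\in Y'$, that is, $\mu\in Y$.
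\end{proof}

\subsection{Proof of Theorem \ref{A}}

(i) Maximal ideals are locally closed. By Proposition \ref{null}, locally closed implies primitive, which implies rational and hence weakly rational. Corollary \ref{maximal} closes the cycle. We have seen that each $I(\lambda)$ is maximal. The converse is Lemma \ref{induced}(ii) with $\h=0$ and $Y=\D$; it also follows from \cite[Theorem 5.8]{Jones}.

(ii) The vector fields coming from $\g$ span the tangent spaces of $\Omega_\lambda$. So the leaf of $\lambda$ is the smallest closed invariant set containing $\lambda$. Since $I(\lambda)$ is maximal, $Y(I(\lambda))=\{\mu:I(\mu)=I(\lambda)\}$. This set contains the leaf by Proposition \ref{continuous}, and is contained in it by Proposition \ref{injective}.

(iii) For $Y$ closed and invariant put $J(Y):=\bigcap_{\lambda\in Y}I(\lambda)$. Propositions \ref{closed} and \ref{injective} give $Y(J(Y))=Y$. For $J$ semiprime, $Y(J)$ is closed and invariant by Proposition \ref{continuous}, and $J(Y(J))=J$ by (i) and Proposition \ref{null}(ii). This proves the order isomorphism.

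The minimal primes over a Poisson ideal are Poisson. So on each side, the prime ideals are the proper elements that are not the intersection of two strictly larger ones. Primes therefore correspond to primes. The Zariski closed sets on each side are defined by the order, so the correspondence is a homeomorphism.\qed\\

\noindent\textbf{Note:} If $P$ is weakly rational, then by density so is $P\cap\widehat{U(\pi^n\cL)}_K$ for each $n$. So \cite[Theorem A]{Jones} holds with $N=0$, and the simplicity statement of \cite[Theorem B]{Jones} holds for all nilpotent $\g$ and all $n\geq0$.

\section{Non-algebraic Lie Algebras}

Put $\epsilon=p^2$ and $h=\pi^n$. After rescaling the basis, the affinoid envelope $A$ of $\pi^n\cL_\alpha$ consists of the series $\sum x^jc_j$ with $c_j\to0$ in $C:=K\langle y,w\rangle$. Here $[x,c]=h\delta(c)$ for $c\in C$, where
\[\delta(y)=\epsilon y,\qquad\delta(w)=y+\epsilon\alpha w.\]

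\subsection{Closed leaves}

\begin{lemma}\label{not-lc}
For every $\alpha\in\cO$, the zero ideal of the domain $A$ is not locally closed.
\end{lemma}

\begin{proof}
For $c\in\cO^\times$, define $C\to K\langle t\rangle$ by
\[y\mapsto c\exp(\epsilon t),\qquad w\mapsto c\sum_{j\geq1}\epsilon^{j-1}(1+\alpha+\dots+\alpha^{j-1})\frac{t^j}{j!}.\]
This map intertwines $\delta$ with $d/dt$. It is surjective, because the image of $w$ is congruent to $ct$ modulo $p$. So its kernel $\mathfrak{q}_c$ is a $\delta$-stable prime of height one, and $A\mathfrak{q}_c$ is a two-sided ideal. The quotient $A/A\mathfrak{q}_c$ is a domain, since its natural lattice reduces modulo $\pi$ to a Weyl algebra or a polynomial ring.

The curve $V(\mathfrak{q}_c)$ meets $w=0$ only where $y=c$, so the $\mathfrak{q}_c$ are distinct. Hence $\bigcap_c\mathfrak{q}_c=0$, and so $\bigcap_cA\mathfrak{q}_c=0$.
\end{proof}

We have $ay=y\sigma(a)$ for all $a\in A$, where $\sigma$ is the automorphism that fixes $C$ and sends $x$ to $x+h\epsilon$. Then $\partial:=(h\epsilon)^{-1}\log\sigma$ is the derivative with respect to $x$, so the fixed ring of $\sigma$ is $C$. The constant coefficient of $a$ is the convergent sum $\sum_j(-x)^j\partial^j(a)/j!$. As in \cite[Theorem 4.2]{Jones}, it follows that
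\begin{equation}\label{meets}
\text{every non-zero $\sigma$-stable ideal of $A$ meets $C$ non-trivially.}
\end{equation}
This applies to each non-zero prime that does not contain the normal element $y$.

\subsection{Proof of Theorem \ref{C}}

(i) Let $\alpha\notin\Q$ and $c=\epsilon(\alpha-1)$. Restriction to a smaller polydisc embeds $C$ in $K\langle Y,Z\rangle$, by $y\mapsto cY$ and $w\mapsto Z-Y$. Under this embedding $\delta$ becomes $\epsilon(Y\partial_Y+\alpha Z\partial_Z)$. Let $\mathfrak{m}=(y-c,w)$ be the ideal of the point $Y=Z=1$, and let $P$ be the annihilator of a simple quotient of $A/A\mathfrak{m}$. Then $P\cap C\subseteq\mathfrak{m}$, and in particular $y\notin P$.

Let $f=\sum a_{ij}Y^iZ^j\in P\cap C$. Since $\delta^l(f)\in\mathfrak{m}$, we have $\sum a_{ij}(i+\alpha j)^l=0$ for all $l\geq0$. Polynomials are dense in the continuous $K$-valued functions on the compact set $\cO$. So $\sum a_{ij}\varphi(i+\alpha j)=0$ for every continuous $\varphi$. The numbers $i+\alpha j$ are distinct and $a_{ij}\to0$, so taking indicator functions of small discs gives $f=0$. By (\ref{meets}), $P=0$. Thus $0$ is primitive, and it is not locally closed by Lemma \ref{not-lc}.

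\medskip
(ii) Let $\alpha=1$, so that $\delta(w/y)=1$. Take $q\in Z(Q(A))$. As $\sigma$ is conjugation by $y$, it fixes $q$. So $\{a\in A:qa\in A\}$ is a non-zero $\sigma$-stable ideal, and it contains some $0\neq c\in C$. Then $qc$ is fixed by $\sigma$, so lies in $C$. Thus $q$ lies in the fraction field of $C$, and $\delta(q)=0$.

If $q\neq0$, the ratio of the lowest degree forms of its numerator and denominator is also killed by $\delta$. Writing this ratio as $y^m\rho(w/y)$ with $\rho$ a rational function, we get $m\epsilon\rho+\rho'=0$. So $m=0$ and $\rho$ is a constant. If $q-\rho$ were non-zero, the same argument would apply to it with $m>0$, which is impossible. Hence $q\in K$, and $0$ is rational.

Suppose that $M$ is a faithful simple module, normed by a lattice. The normal element $y$ acts bijectively on $M$, so $y^{-1}$ is a bounded operator. Choose a power $e$ of $p$ with $|e|\,\|y^{-1}\|\leq1$. The invertible operator
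\[\phi:=y^e\exp(-e\epsilon wy^{-1})\]
commutes with $x$, $y$ and $w$, so it is algebraic over $K$ by Proposition \ref{null}. Extend the scalars of $M$ from the field $K(\phi)$ to a finite extension $F$ containing an element $c$ with $c^e=\phi$. Comparing spectral radii gives $|c|^{-1}\leq\|y^{-1}\|$, so $|e/c|\leq1$.

The operator $u:=y/c$ satisfies $u^e=\exp(e\epsilon wy^{-1})$, so $u$ and $u^{-1}$ are power-bounded. Hence the extended module carries an action of
\[\cO_F\langle w,u,u^{-1}\rangle\big/\bigl(u^e-\exp(\epsilon(e/c)wu^{-1})\bigr).\]
Modulo $\pi$ the relation reads $u^e=1$, so this ring is finite over $\cO\langle w\rangle$. Therefore $y=cu$ satisfies a monic polynomial over $K\langle w\rangle$ on $M$. That polynomial is a non-zero element of $C$ which kills $M$, a contradiction.\qed\\

\noindent\textbf{Note:} Lie algebras of dimension at most two are algebraic. Every non-algebraic Lie algebra of dimension three over $\Kb$ has a form, over some finite extension of $K$, that appears in Theorem \ref{C}. So in dimension at most three, algebraicity is exactly the condition for the equivalence to hold for all lattices over all finite extensions.

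\begin{thebibliography}{99}

\bibitem{AW} K. Ardakov and S. Wadsley. On irreducible representations of compact $p$-adic analytic groups. \emph{Ann. of Math.} 178 (2013), 453--557.

\bibitem{BGR} S. Bosch, U. G\"untzer and R. Remmert. \emph{Non-Archimedean Analysis}. Springer, 1984.

\bibitem{Conze74} N. Conze. Alg\`ebres d'op\'erateurs diff\'erentiels et quotients des alg\`ebres enveloppantes. \emph{Bull. Soc. Math. France} 102 (1974), 379--415.

\bibitem{Conze75} N. Conze. Espace des id\'eaux primitifs de l'alg\`ebre enveloppante d'une alg\`ebre de Lie nilpotente. \emph{J. Algebra} 34 (1975), 444--450.

\bibitem{CD} N. Conze and M. Duflo. Sur l'alg\`ebre enveloppante d'une alg\`ebre de Lie r\'esoluble. \emph{Bull. Sci. Math.} 94 (1970), 201--208.

\bibitem{Dix77} J. Dixmier. Id\'eaux primitifs dans les alg\`ebres enveloppantes. \emph{J. Algebra} 48 (1977), 96--112.

\bibitem{Dixmier} J. Dixmier. \emph{Enveloping Algebras}. American Mathematical Society, 1996.

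\bibitem{Duflo} M. Duflo. Th\'eorie de Mackey pour les groupes de Lie alg\'ebriques. \emph{Acta Math.} 149 (1982), 153--213.

\bibitem{IS} R. Irving and L. Small. On the characterization of primitive ideals in enveloping algebras. \emph{Math. Z.} 173 (1980), 217--221.

\bibitem{Jantzen} J. C. Jantzen. \emph{Einh\"ullende Algebren halbeinfacher Lie-Algebren}. Springer, 1983.

\bibitem{Jones} A. Jones. Affinoid Dixmier modules and the deformed Dixmier-Moeglin equivalence. arXiv:2102.03330.

\bibitem{Jones2} A. Jones. Primitive ideals in rational, nilpotent Iwasawa algebras. arXiv:2102.04165.

\bibitem{Kostant} B. Kostant. Lie group representations on polynomial rings. \emph{Amer. J. Math.} 85 (1963), 327--404.

\bibitem{Lewis} B. Lewis. \emph{Primitive factor rings of $p$-adic completions of enveloping algebras as arithmetic differential operators}. PhD thesis, Queen Mary University of London, 2015.

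\bibitem{Mathieu} O. Mathieu. Bicontinuity of the Dixmier map. \emph{J. Amer. Math. Soc.} 4 (1991), 837--863.

\bibitem{MR} J. C. McConnell and J. C. Robson. \emph{Noncommutative Noetherian Rings}. American Mathematical Society, 2001.

\bibitem{Moeglin} C. Moeglin. Id\'eaux primitifs des alg\`ebres enveloppantes. \emph{J. Math. Pures Appl.} 59 (1980), 265--336.

\bibitem{Thesis} I. Stanciu. \emph{Affinoid Enveloping Algebras and their Representations}. DPhil thesis, University of Oxford, 2020.

\bibitem{Stanciu} I. Stanciu. Primitive ideals in the affinoid enveloping algebras of semisimple Lie algebras. arXiv:2103.16906.

\end{thebibliography}

\end{document}
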